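\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mollification in space]{Mollification in space for parabolic double-phase systems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the energy estimate of Kim, Kinnunen and S\"arki\"o for finite energy solutions of parabolic double-phase systems. It uses a convolution in the space variables and Jensen's inequality, with no truncation and no regularization in time. The same argument gives their uniqueness and existence theorems for the Dirichlet problem. The modulating coefficient need only be measurable in time, and existence holds without a VMO assumption.
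\end{abstract}

\keywords{Parabolic double-phase systems, energy identity, existence and uniqueness}
\maketitle

\section{Introduction}
We are concerned with systems modelled on
\[
\pa_tu-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)
\]
in a cylinder $\Om_T=\Om\times(0,T)\subset\RR^{n+1}$. The coefficient $a\ge0$ is $\alpha$-H\"older continuous in space, and $2\le p<q\le p+\frac{2\alpha}{n+2}$. A solution has finite energy when
\[
\iint_{\Om_T}\left(|\na u|^p+a(z)|\na u|^q\right)dz<\infty .
\]
Where $a$ vanishes, this gives no control of $|\na u|^q$.

The basic estimates for such a system come from testing it with the solution. The usual justification by Steklov averages breaks down, because an average in time can move a large gradient to times at which $a$ is larger. Kim, Kinnunen and S\"arki\"o \cite{KKS} overcame this by a Lipschitz truncation, built on a Whitney covering in two intrinsic geometries. For $a\in C^{\alpha,\alpha/2}$ they obtained an energy estimate, which extends the higher integrability theorem of \cite{KKM} to finite energy solutions, and uniqueness for the Dirichlet problem. They also proved existence, using a Calder\'on--Zygmund estimate under a VMO assumption. These three results are contained in Theorems~\ref{thm_energy}, \ref{thm_unique} and~\ref{thm_exist} below. We derive them from an energy identity, whose interior and boundary versions are Propositions~\ref{prop_id} and~\ref{prop_bdry}.

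The idea is to leave the time variable alone. If $u_\ep$ is the mollification of $u$ in space, then the system itself makes $u_\ep$ absolutely continuous in time. Since $u$ is bounded in $L^2$ on time slices, we have $|\na u_\ep|\le c\ep^{-(n+2)/2}$. The oscillation of $a(\cdot,t)$ on a ball of radius $\ep$ is at most $c\ep^\alpha$, and the condition $q\le p+\frac{2\alpha}{n+2}$ is exactly what gives
\[
\ep^\alpha|\na u_\ep|^q\le c|\na u_\ep|^p .
\]
Thus $a$ can be frozen on the ball, and Jensen's inequality provides a majorant that allows us to let $\ep\to0$.

Both ingredients have a history. Mollifying twice in space and taking the time derivative from the equation is the method of Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS}, who apply it to truncations of scalar solutions. It is used in \cite{BGSW} for fluids with a variable exponent and velocity in $L^\infty(L^2)$. Freezing the coefficient before applying Jensen's inequality goes back to Zhikov \cite{Z} and Esposito, Leonetti and Mingione \cite{ELM}. Sen and Siltakoski \cite{SS} use it on time slices of bounded functions, together with a slanted Steklov average that requires a monotonicity condition on $a$; see also \cite{KKO} for parabolic approximation results. Our contribution is to observe that the $L^2$ bound makes these two devices sufficient for systems in the whole range of \cite{KKS}, up to the boundary. Existence then follows by the classical monotonicity method \cite{L}. For earlier existence results see \cite{CGZ,Si}.

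The shortest previous proof of the energy estimate that we know of is due to H\"ast\"o and Ok \cite[Section~4]{HO}. They treat generalized Orlicz growth with $F=0$, and avoid the Lipschitz truncation by mollifying in space and time. Their proof rests on a parabolic version of the mollification theorem in generalized Orlicz spaces \cite[Theorem~4.4.7]{HH}, and on the parabolic (A1) condition for both the growth function and its conjugate. It uses the H\"older continuity of $a$ in time, and in return allows a larger $q$ when $p>2$. In the proof below the pointwise inequality of Lemma~\ref{lem_freeze} replaces this function space theory. The mollified flux is only estimated for fixed $\ep$, by its $L^1$ norm, and no conjugate function or density theorem is needed.

\section{Notation and main results}

\subsection{Notation}
Throughout, $\Om\subset\RR^n$ is open and bounded, $\Om_t=\Om\times(0,t)$ and $z=(x,t)$. We write
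\[
Q_{r,s}(z_0)=B_r(x_0)\times(t_0-s,t_0+s),\qquad
\Om(\ep)=\{x\in\Om:\dist(x,\pa\Om)>\ep\}.
\]
The mean of $w$ over a set $E$ is $(w)_E=\fint_Ew$, and $s'=s/(s-1)$. For $s\ge0$ and $\xi\in\RR^{Nn}$ let
\[
H(z,s)=s^p+a(z)s^q,\qquad \mB(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi .
\]
Fix an even function $0\le\rho\in C_0^\infty(B_1(0))$ with integral one, and put $\rho_\ep(x)=\ep^{-n}\rho(x/\ep)$. Functions on $\Om$ are extended by zero, and $w_\ep(\cdot,t)=\rho_\ep*w(\cdot,t)$ always denotes convolution in space only.

\subsection{Main results}
We assume that $a:\Om_T\to[0,\infty)$ is bounded and measurable and that, for some $\alpha\in(0,1]$,
\begin{equation}\label{gap}
2\le p<q\le p+\frac{2\alpha}{n+2},\qquad |a(x,t)-a(y,t)|\le[a]_\alpha|x-y|^\alpha
\end{equation}
for all $x,y\in\Om$ and $0<t<T$. Consider the system
\begin{equation}\label{eq}
\pa_tu-\dv\mA(z,\na u)=-\dv\mB(z,F)\quad\text{in }\Om_T,
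\end{equation}
where $H(\cdot,|F|)\in L^1(\Om_T)$ and the Carath\'eodory map $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ satisfies, with $0<\nu\le L$,
\begin{equation}\label{structure}
\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad |\mA(z,\xi)|\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1}).
\end{equation}
The notion of solution is that of \cite{KKS}.

\begin{definition}
A weak solution of \eqref{eq} is a map $u\in C(0,T;L^2(\Om,\RR^N))\cap L^1(0,T;W^{1,1}(\Om,\RR^N))$ for which $H(\cdot,|u|)$ and $H(\cdot,|\na u|)$ belong to $L^1(\Om_T)$ and \eqref{eq} holds in the sense of distributions.
\end{definition}

The main result is the energy estimate.

\begin{theorem}\label{thm_energy}
Let $u$ be a weak solution of \eqref{eq}. Let $Q_i=Q_{R_i,S_i}(z_0)$, where $0<R_1<R_2$, $0<S_1<S_2$ and $Q_2\subset\Om_T$, and put
\[
\mathcal E=H\left(z,\frac{|u-(u)_{Q_2}|}{R_2-R_1}\right)+\frac{|u-(u)_{Q_2}|^2}{S_2-S_1}+H(z,|F|).
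\]
Then, with $c=c(p,q,\nu,L)$,
\begin{equation}\label{energy}
\sup_{|t-t_0|<S_1}\int_{B_{R_1}(x_0)}|u-(u)_{Q_1}|^2\,dx+\iint_{Q_1}H(z,|\na u|)\,dz\le c\iint_{Q_2}\mathcal E\,dz.
\end{equation}
In particular, if $R_1\ge R_2/2$ and $S_1\ge S_2/4$, then
\begin{equation}\label{energy_av}
\sup_{|t-t_0|<S_1}\fint_{B_{R_1}(x_0)}\frac{|u-(u)_{Q_1}|^2}{S_1}\,dx+\fint_{Q_1}H(z,|\na u|)\,dz\le 2^{n+3}c\fint_{Q_2}\mathcal E\,dz.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{energy_av} is \cite[Theorem~2.4]{KKS}. The dependence on $n$ is not displayed there, but it cannot be avoided once averages are taken. Indeed, let $a=0$, $\mA=\mB$, $N=1$, $R_2=2R_1$ and $0\ne\psi\in C_0^\infty(B_{R_1}(x_0))$. Then $u=k^{-1}\psi(x)\sin(kx_1)$ solves \eqref{eq} with $F=\na u$, and letting $k\to\infty$ shows that the constant in the averaged estimate is at least $2^n$.
\end{remark}

For the Dirichlet problem we take, as in \cite{KKS},
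\begin{equation}\label{model}
\mA(z,\xi)=b(z)\mB(z,\xi),\qquad b\text{ measurable},\quad \nu\le b\le L.
\end{equation}
We also assume that there is $\theta>0$ with
\begin{equation}\label{density}
|B_r(y)\setminus\Om|\ge\theta|B_r(y)|\quad\text{for all }y\in\pa\Om\text{ and }0<r\le1.
\end{equation}
The domain in \cite{KKS} is a cube, for which $\theta=\frac12$ works. Given $g\in C^\infty(\RR^{n+1},\RR^N)$, a weak solution of \eqref{eq} has boundary values $g$ if
\begin{equation}\label{data}
u-g\in L^p(0,T;W^{1,p}_0(\Om,\RR^N)),\qquad \lim_{\delta\to0^+}\fint_0^\delta\int_\Om|u-g|^2\,dx\,dt=0.
\end{equation}
After a translation in time, the next two theorems contain \cite[Theorems~2.6 and~2.7]{KKS}.

\begin{theorem}\label{thm_unique}
Under \eqref{model} and \eqref{density}, the system \eqref{eq} has at most one weak solution with boundary values $g$.
\end{theorem}

\begin{theorem}\label{thm_exist}
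Under \eqref{model} and \eqref{density}, the system \eqref{eq} has a weak solution $u$ with zero boundary values. Moreover, for $l\in\mathbb N$ put
\[
F_l=F\chi_{\{|F|\le l\}},\qquad \kappa_l=l^{-q-1},\qquad \mB_l(z,\xi)=|\xi|^{p-2}\xi+(a(z)+\kappa_l)|\xi|^{q-2}\xi,
\]
and let $u_l\in L^q(0,T;W^{1,q}_0(\Om,\RR^N))$ be the weak solution with zero boundary values of
\begin{equation}\label{eq_l}
\pa_tu_l-\dv\left(b(z)\mB_l(z,\na u_l)\right)=-\dv\mB_l(z,F_l)\quad\text{in }\Om_T.
\end{equation}
Then
\[
\lim_{l\to\infty}\iint_{\Om_T}\left(H(z,|\na u-\na u_l|)+H(z,|F-F_l|)\right)dz=0.
\]
\end{theorem}

\section{Mollification in space}
In this section we prove the energy identity in the interior.

\subsection{A pointwise estimate}
The following lemma is the only place where the H\"older continuity of $a$ is used.

\begin{lemma}\label{lem_freeze}
Let $z=(x,t)\in\Om_T$, $0<r\le1$ and $M\ge1$. Let $f\ge0$ be measurable in $\Om$ and $h(y)=H((y,t),f(y))$, both extended by zero. If
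\[
0\le s\le M\min\left\{r^{-\frac{n+2}{2}},\ \fint_{B_r(x)}f\,dy\right\},
\]
then
\[
H(z,s)\le M^q(1+[a]_\alpha)\fint_{B_r(x)}h\,dy .
\]
\end{lemma}

\begin{proof}
Since $H(z,s)\le M^qH(z,s/M)$, we may take $M=1$. Let $m$ be the infimum of $a(\cdot,t)$ over $B_r(x)\cap\Om$. By \eqref{gap} we have $a(z)\le m+[a]_\alpha r^\alpha$ and $r^\alpha s^{q-p}\le r^{\alpha-(q-p)(n+2)/2}\le1$. Hence, by Jensen's inequality,
\[
\frac{H(z,s)}{1+[a]_\alpha}\le s^p+ms^q\le\fint_{B_r(x)}(f^p+mf^q)\,dy\le\fint_{B_r(x)}h\,dy.\qedhere
\]
\end{proof}

\subsection{The energy identity}
We assume only weak continuity in time. This costs nothing and is useful in the existence proof.

\begin{proposition}\label{prop_id}
Let $0\le t_1<t_2\le T$ and $U=\Om\times(t_1,t_2)$. Let $v:[t_1,t_2]\to L^2(\Om,\RR^N)$ be bounded and weakly continuous, with $v\in L^1(t_1,t_2;W^{1,1}(\Om,\RR^N))$ and $H(\cdot,|v|+|\na v|)\in L^1(U)$. Suppose that $\pa_tv=\dv G$ in $U$ in the sense of distributions, where
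\begin{equation}\label{flux}
|G|\le g_1+a^{\frac1q}g_2,\qquad 0\le g_1\in L^{p'}(U),\quad 0\le g_2\in L^{q'}(U).
\end{equation}
Then for every $\phi\in C^1_0(\Om)$,
\begin{equation}\label{identity}
\frac12\int_\Om\phi|v|^2\,dx\,\bigg|_{t=t_1}^{t=t_2}=-\iint_UG\cdot\na(\phi v)\,dz.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ep\le\frac13$ be so small that $\supp\phi\subset\Om(\ep)$. Constants in this proof do not depend on $\ep$ or $z$.

Fix $x\in\Om(\ep)$ and test the equation with $(y,t)\mapsto\rho_\ep(x-y)\zeta(t)$, where $\zeta\in C_0^\infty((t_1,t_2),\RR^N)$. This shows that the continuous function $v_\ep(x,\cdot)$ has the weak derivative $\dv G_\ep(x,\cdot)$. The derivative is bounded by $\|\na\rho_\ep\|_\infty\|G(\cdot,t)\|_{L^1(\Om)}$, which is integrable in $t$. Thus $v_\ep(x,\cdot)$ is absolutely continuous on $[t_1,t_2]$. Multiply $\pa_tv_\ep=\dv G_\ep$ by the bounded function $\phi v_\ep$ and integrate. Since $\rho$ is even, Fubini's theorem gives
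\begin{equation}\label{identity_ep}
\frac12\int_\Om\phi|v_\ep|^2\,dx\,\bigg|_{t=t_1}^{t=t_2}=-\iint_UG\cdot\na w^\ep\,dz,\qquad w^\ep=(\phi v_\ep)_\ep .
\end{equation}

We bound $\na w^\ep$ in two ways. With the derivative on the kernel, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bound1}
|\na w^\ep(z)|\le\|\na\rho_\ep\|_{L^2}\|\phi\|_\infty\|v(\cdot,t)\|_{L^2}\le c\ep^{-\frac{n+2}{2}}.
\end{equation}
With the derivative on the function, we have $\na w^\ep=(\phi(\na v)_\ep+v_\ep\otimes\na\phi)_\ep$. Therefore $\na w^\ep\to\na(\phi v)$ in $L^1(U)$, and almost everywhere along a sequence $\ep\to0$. As $\rho_\ep*\rho_\ep\le c\ep^{-n}\chi_{B_{3\ep}(0)}$, the same formula yields
\begin{equation}\label{bound2}
|\na w^\ep(z)|\le c\fint_{B_{3\ep}(x)}f(y,t)\,dy,\qquad f=|v|+|\na v|.
\end{equation}

Let $h=H(\cdot,f)\in L^1(U)$. By \eqref{bound1} and \eqref{bound2}, Lemma~\ref{lem_freeze} applies with $r=3\ep$ and $s=|\na w^\ep(z)|$. Together with \eqref{flux} and Young's inequality it gives, for almost every $z\in U$,
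\[
|G\cdot\na w^\ep|\le g_1^{p'}+g_2^{q'}+H(z,|\na w^\ep|)\le g_1^{p'}+g_2^{q'}+c\fint_{B_{3\ep}(x)}h(y,t)\,dy .
\]
The last average converges to $h$ in $L^1(U)$, so the integrands $G\cdot\na w^\ep$ are uniformly integrable along our sequence. By Vitali's convergence theorem, the right-hand side of \eqref{identity_ep} tends to that of \eqref{identity}. The left-hand side converges because $v_\ep(\cdot,t_i)\to v(\cdot,t_i)$ in $L^2(\Om,\RR^N)$.
\end{proof}

\section{Energy estimate}
What remains is the usual Caccioppoli computation.

\subsection{Proof of Theorem~\ref{thm_energy}}
Put $v=u-(u)_{Q_2}$ and $G=\mA(z,\na u)-\mB(z,F)$. Then $\pa_tv=\dv G$, and by \eqref{structure} the condition \eqref{flux} holds with
\[
g_1=L|\na u|^{p-1}+|F|^{p-1},\qquad g_2=a^{\frac1{q'}}\left(L|\na u|^{q-1}+|F|^{q-1}\right).
\]
Hence Proposition~\ref{prop_id} applies on every interval $[t_1,t_2]\subset(0,T)$.

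All balls below are centred at $x_0$. Choose $\eta\in C_0^\infty(B_{R_2})$ with $0\le\eta\le1$, $\eta=1$ in $B_{R_1}$ and $|\na\eta|\le2/(R_2-R_1)$, and write $V=|v|/(R_2-R_1)$. For $s\in\{p,q\}$ we have $(q-1)s'\ge q$, so Young's inequality gives, for every $\delta>0$,
\[
\eta^q|F|^{s-1}|\na u|+\eta^{q-1}\left(|\na u|^{s-1}+|F|^{s-1}\right)V\le\delta\eta^q|\na u|^s+c(s,\delta)\left(V^s+|F|^s\right).
\]
We use this with $s=p$ and, multiplied by $a(z)$, with $s=q$. For small $\delta=\delta(q,\nu,L)$ it follows from \eqref{structure} that
\begin{align*}
G\cdot\na(\eta^qv)&\ge\nu\eta^qH(z,|\na u|)-\eta^q|\mB(z,F)||\na u|-2q\eta^{q-1}|G|V\\
&\ge\frac\nu2\eta^qH(z,|\na u|)-c\left(H(z,V)+H(z,|F|)\right),
\end{align*}
where $c=c(p,q,\nu,L)$. Let $t_0-S_2<t_1<t_0-S_1<t_2<t_0+S_1$. The identity \eqref{identity} with $\phi=\eta^q$ now gives
\begin{align*}
&\int_{B_{R_1}}|v(x,t_2)|^2\,dx+\nu\int_{t_0-S_1}^{t_2}\int_{B_{R_1}}H(z,|\na u|)\,dx\,dt\\
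&\qquad\le\int_{B_{R_2}}|v(x,t_1)|^2\,dx+c\iint_{Q_2}\left(H(z,V)+H(z,|F|)\right)dz.
\end{align*}
Averaging over $t_1\in(t_0-S_2,t_0-S_1)$ bounds the right-hand side by $c\iint_{Q_2}\mathcal E\,dz$. Taking the supremum over $t_2$ in each term on the left, we obtain \eqref{energy} with $v$ in place of $u-(u)_{Q_1}$. This implies \eqref{energy}, because $u-(u)_{Q_1}=v-(v)_{Q_1}$ and
\[
|B_{R_1}|\,|(v)_{Q_1}|^2\le\sup_{|t-t_0|<S_1}\int_{B_{R_1}}|v|^2\,dx .
\]
Finally, \eqref{energy_av} follows on dividing by $|Q_1|=2S_1|B_{R_1}|$, since in that case $|Q_2|\le2^{n+2}|Q_1|$.\qed

\section{Existence and uniqueness}
From now on \eqref{model} and \eqref{density} are in force. The elementary inequality $(|\xi|^{s-2}\xi-|\xi'|^{s-2}\xi')\cdot(\xi-\xi')\ge2^{2-s}|\xi-\xi'|^s$, valid for $s\ge2$, gives
\begin{equation}\label{monotone}
(\mA(z,\xi)-\mA(z,\xi'))\cdot(\xi-\xi')\ge2^{2-q}\nu H(z,|\xi-\xi'|).
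\end{equation}
Both theorems use the energy identity without a cutoff function.

\begin{proposition}\label{prop_bdry}
Let $v$ and $G$ be as in Proposition~\ref{prop_id}, and assume in addition that $v\in L^p(t_1,t_2;W_0^{1,p}(\Om,\RR^N))$. Then \eqref{identity} holds with $\phi\equiv1$.
\end{proposition}

\begin{proof}
The proofs of \eqref{identity_ep} and \eqref{bound1} use only that $\phi$ is bounded, measurable and zero outside $\Om(\ep)$. We take $\phi=\chi_{\Om(\ep)}$ there. For $x\in\Om(2\ep)$ we then have $\na w^\ep=((\na v)_\ep)_\ep$. Hence \eqref{bound2} holds at these points, and $\na w^\ep\to\na v$ almost everywhere in $U$ along a sequence $\ep\to0$.

Let $x\in\Om\setminus\Om(2\ep)$ and $B=B_{3\ep}(x)$. This ball contains a ball of radius $\ep$ centred on $\pa\Om$. For almost every $t$, the zero extension of $v(\cdot,t)$ lies in $W^{1,p}(\RR^n,\RR^N)$, and by \eqref{density} it vanishes on a subset of $B$ of measure at least $3^{-n}\theta|B|$. Thus $|(v)_B|\le3^n\theta^{-1}\fint_B|v-(v)_B|\,dy$ on this time slice, and Poincar\'e's inequality gives
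\[
|\na w^\ep(z)|\le(|\na\rho_\ep|*\rho_\ep*|v|)(z)\le\frac c\ep\fint_B|v|\,dy\le\frac c\ep\fint_B|v-(v)_B|\,dy\le c\fint_B|\na v|\,dy.
\]
So \eqref{bound2} holds almost everywhere in $U$. The last paragraph of the proof of Proposition~\ref{prop_id} now applies, since $\chi_{\Om(\ep)}v_\ep(\cdot,t_i)\to v(\cdot,t_i)$ in $L^2(\Om,\RR^N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_unique}}
Let $u$ and $w$ be two solutions. Apply Proposition~\ref{prop_bdry} to $v=u-w$ and $G=\mA(z,\na u)-\mA(z,\na w)$. By \eqref{monotone} we have $G\cdot\na v\ge0$, so $t\mapsto\|v(t)\|_{L^2}$ is non-increasing on $(0,T)$. For $0<\delta<t<T$ it follows that
\[
\|v(t)\|_{L^2}^2\le\fint_0^\delta\|v(\tau)\|_{L^2}^2\,d\tau,
\]
and the right-hand side tends to zero with $\delta$ by \eqref{data}.\qed

\subsection{Proof of Theorem~\ref{thm_exist}}
We quote two classical results. The first is the existence theorem for monotone operators with standard growth, see \cite[Chapter~2]{L} or \cite[Propositions~III.1.2 and~III.4.1]{Sh}. Let $A(z,\xi)$ be a Carath\'eodory map, monotone in $\xi$, with $A(z,\xi)\cdot\xi\ge c^{-1}|\xi|^q$ and $|A(z,\xi)|\le c(1+|\xi|^{q-1})$, and let $\Psi\in L^{q'}(\Om_T,\RR^{Nn})$. Then there is a unique $w\in C([0,T];L^2)\cap L^q(0,T;W_0^{1,q})$ with $w(0)=0$ and $\pa_tw=\dv(A(z,\na w)-\Psi)$, and it satisfies
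\[
\frac12\|w(t)\|_{L^2}^2=-\iint_{\Om_t}(A(z,\na w)-\Psi)\cdot\na w\,dz,\qquad0\le t\le T.
\]
The second is the parabolic Sobolev embedding \cite[Chapter~I, Proposition~3.1]{D},
\begin{equation}\label{embedding}
L^\infty(0,T;L^2(\Om))\cap L^p(0,T;W_0^{1,p}(\Om))\subset L^{\frac{p(n+2)}{n}}(\Om_T).
\end{equation}

\subsubsection{Approximation}
The first result provides the solutions $u_l$ of \eqref{eq_l}. Constants below do not depend on $l$. Since $\kappa_l|F_l|^q\le1/l$, Young's inequality gives $\kappa_l|F_l|^{q-1}|\na u_l|\le\frac\nu2\kappa_l|\na u_l|^q+c/l$. The energy equality for $u_l$ therefore implies
\begin{equation}\label{energy_l}
\frac12\|u_l(t)\|_{L^2}^2+\iint_{\Om_t}\left(\mA(z,\na u_l)\cdot\na u_l+\frac\nu2\kappa_l|\na u_l|^q\right)dz\le\iint_{\Om_t}\mB(z,F_l)\cdot\na u_l\,dz+\frac cl .
\end{equation}
As $|F_l|\le|F|$, another application of Young's inequality yields
\begin{equation}\label{apriori}
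\sup_{0\le t\le T}\|u_l(t)\|_{L^2}^2+\iint_{\Om_T}\left(H(z,|\na u_l|)+\kappa_l|\na u_l|^q\right)dz\le c.
\end{equation}
By dominated convergence, $H(\cdot,|F-F_l|)\to0$ in $L^1(\Om_T)$ and
\begin{equation}\label{source}
|F_l|^{p-2}F_l\to|F|^{p-2}F\ \text{ in }L^{p'},\qquad a^{\frac1{q'}}|F_l|^{q-2}F_l\to a^{\frac1{q'}}|F|^{q-2}F\ \text{ in }L^{q'}.
\end{equation}

\subsubsection{Weak convergence}
By \eqref{apriori}, every subsequence has a further subsequence along which
\begin{equation}\label{weak}
\begin{aligned}
u_l&\rightharpoonup u&&\text{in }L^p(0,T;W_0^{1,p}),&\qquad b|\na u_l|^{p-2}\na u_l&\rightharpoonup X&&\text{in }L^{p'},\\
a^{\frac1q}\na u_l&\rightharpoonup a^{\frac1q}\na u&&\text{in }L^q,&\qquad ba^{\frac1{q'}}|\na u_l|^{q-2}\na u_l&\rightharpoonup Y&&\text{in }L^{q'}.
\end{aligned}
\end{equation}
Put $\overline{\mA}=X+a^{1/q}Y$ and $G=\overline{\mA}-\mB(z,F)$, and note that $G$ satisfies \eqref{flux}. The $L^{q'}$ norm of $\kappa_l(|\na u_l|^{q-1}+|F_l|^{q-1})$ is at most $c\kappa_l^{1/q}$. Hence $G_l=b\mB_l(z,\na u_l)-\mB_l(z,F_l)$ converges weakly to $G$ in $L^{q'}$, and $\pa_tu=\dv G$.

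For $0\le t\le T$ and $\psi\in C_0^\infty(\Om,\RR^N)$ we have
\[
\int_\Om u_l(t)\cdot\psi\,dx=-\iint_{\Om_t}G_l\cdot\na\psi\,dz\to-\iint_{\Om_t}G\cdot\na\psi\,dz .
\]
In view of \eqref{apriori}, $u_l(t)$ thus converges weakly in $L^2$ for every $t$. The limit is bounded and weakly continuous on $[0,T]$, and it vanishes at $t=0$. By dominated convergence in $t$ it is a representative of $u$, which we use from now on. Since $q<p(n+2)/n$, the embedding \eqref{embedding} gives $H(\cdot,|u|)\in L^1(\Om_T)$, while $H(\cdot,|\na u|)\in L^1(\Om_T)$ by \eqref{weak}. So Proposition~\ref{prop_bdry} applies and shows that
\begin{equation}\label{energy_u}
\frac12\|u(t)\|_{L^2}^2=\iint_{\Om_t}\left(\mB(z,F)-\overline{\mA}\right)\cdot\na u\,dz,\qquad0\le t\le T.
\end{equation}
In particular $\|u(t)\|_{L^2}$ is continuous. Together with weak continuity this gives $u\in C([0,T];L^2(\Om,\RR^N))$, and \eqref{data} holds with $g=0$.

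\subsubsection{Strong convergence}
Take $t=T$ in \eqref{energy_l}. By \eqref{source}, \eqref{weak}, the weak convergence of $u_l(T)$ and \eqref{energy_u},
\[
\limsup_{l\to\infty}\iint_{\Om_T}\mA(z,\na u_l)\cdot\na u_l\,dz\le\iint_{\Om_T}\mB(z,F)\cdot\na u\,dz-\frac12\|u(T)\|_{L^2}^2=\iint_{\Om_T}\overline{\mA}\cdot\na u\,dz.
\]
From \eqref{weak} we also have
\[
\iint_{\Om_T}\mA(z,\na u_l)\cdot\na u\,dz\to\iint_{\Om_T}\overline{\mA}\cdot\na u\,dz,\qquad\iint_{\Om_T}\mA(z,\na u)\cdot(\na u_l-\na u)\,dz\to0 .
\]
Combining these three relations with \eqref{monotone}, we obtain
\begin{align*}
&2^{2-q}\nu\limsup_{l\to\infty}\iint_{\Om_T}H(z,|\na u_l-\na u|)\,dz\\
&\qquad\le\limsup_{l\to\infty}\iint_{\Om_T}(\mA(z,\na u_l)-\mA(z,\na u))\cdot(\na u_l-\na u)\,dz\le0.
\end{align*}
Along a further subsequence $\na u_l\to\na u$ almost everywhere, and so $\overline{\mA}=\mA(z,\na u)$. Thus $u$ is a weak solution of \eqref{eq} with zero boundary values. By Theorem~\ref{thm_unique} it does not depend on the subsequence, and therefore the whole sequence converges.\qed

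\end{document}
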